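\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\mfA}{{\mathfrak A}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Smooth finite dimensional attractors for the Kirchhoff--Boussinesq
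plate without rotational inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the global attractor of the finite energy solutions of the
two-dimensional Kirchhoff--Boussinesq equation is smooth and has finite
fractal dimension when rotational inertia is neglected. In this case the
nonlinear force is supercritical. We need neither large damping nor a
gradient structure, and the plate may be a polygon.
The main tool is a stabilizability estimate for the difference between a
trajectory and its own spectral truncation. Each such estimate loses a
logarithm, but the loss disappears when they are summed over the level of
truncation with slowly growing weights.
The resulting bounds do not depend on the rotational inertia parameter
$\ga\in[0,1]$, and the attractor is upper semi-continuous in $\ga$.
Finally, we apply the method to the damped and driven cubic Schr\"odinger
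equation in a planar domain and to the half-wave equation on the circle.
\end{abstract}

\section{Introduction}
The {\em Kirchhoff--Boussinesq} equation models a thin plate whose
restoring force depends nonlinearly on the slope. It arises from the
Mindlin--Timoshenko system when the shear modulus tends to infinity; see
\cite{mem}. Its analysis depends heavily on whether the rotational
inertia of the filaments is retained. If it is not, the force fails to map
the energy space into $L_2$, because $H^1\not\subset L_\infty$ in the
plane. This paper is mainly concerned with that case. We address three
questions: (i) whether the attractor of the finite energy solutions is
smooth; (ii) whether it has finite dimension; (iii) how it is related to
the attractors of the model with rotational inertia.

We first review what is known. The long-time theory of the model is due to
Chueshov and Lasiecka. With rotational inertia the force is subcritical,
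and a finite dimensional attractor is constructed in
\cite[Chap.~7]{mem}. Without it, uniqueness of finite energy solutions and
the existence of a weakly compact attractor were proved in \cite{cl06}.
Continuous dependence on the data and compactness of the attractor in the
energy norm followed in \cite{cl11}. The latter paper also obtains finite
dimensionality and smoothness, but for an attractor of the semi-flow of
{\em strong} solutions. A survey is given in \cite[Sect.~5.3]{notes}.
To our knowledge, it has remained open whether the {\em finite energy}
attractor is smooth and finite dimensional throughout the range of
parameters in which it exists. We show that it is.

The problem under study reads as follows. Let $\Omega\subset\R^2$ be a
bounded domain. The displacement $w$ satisfies
\begin{equation}\label{pde}
(1-\ga\Delta)(w_{tt}+kw_t)+\Delta^2w
=\dv\big(|\g w|^2\g w\big)+\sigma\Delta(w^2)-f(w)+p_0
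\end{equation}
in $\Omega\times(0,\infty)$, with either the clamped or the hinged
boundary conditions
\begin{equation}\label{bc}
w=\partial_\nu w=0\qquad\text{or}\qquad w=\Delta w=0
\qquad\text{on }\partial\Omega ,
\end{equation}
and with prescribed $w(0)$ and $w_t(0)$. Here $k>0$ is the damping
coefficient, $\ga\in[0,1]$ measures rotational inertia, and $p_0$ is a
transversal load. The Boussinesq term $\sigma\Delta(w^2)$ is not
conservative, so the energy need not decrease.

Our starting point is the way in which Bucci and Chueshov \cite{bc},
building on \cite{mem}, derive a {\em stabilizability estimate} for a
wave/thermoelastic plate system. They write the work of a critical force
on the difference of two trajectories as a total time derivative plus a
remainder containing the velocity of one trajectory. The remainder is then
controlled by a dissipation integral which is finite on the whole
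half-line. For \eqref{pde} with $\ga=0$ this meets two obstacles. The
Sobolev embeddings do not give a meaning to the remainder for finite energy
solutions, and for $\sigma\ne0$ no finite dissipation integral is
available.

We keep the splitting, but compare $w$ with its own truncation at
frequency $2^n$. The remainder is then the flux of energy through that
frequency. It is essentially bounded by $nc_n^2$, where $\sum_nc_n^2$ is
controlled by the energy. This sum over frequencies takes the place of the
dissipation integral. Since $\sum1/n=\infty$, the estimates can be added up
with weights that neutralize the factor $n$ and still gain a power of a
logarithm of regularity. That gain reduces the factor $n$, and two
repetitions of the argument give a fractional derivative. The
stabilizability estimate for two trajectories then becomes available on
the attractor. No dispersive estimate is used.

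Several other ideas are borrowed. The sequence $c_n$ is a frequency
envelope in the sense of Tao \cite{tao}, and our flux bound is modelled on
the one for the Euler equations in \cite{ccfs}. Splitting into high and low
modes in order to prove smoothness of a weakly damped attractor is familiar
from the work of Goubet \cite{goubet}. Replacing points of a compact
attractor by nearby smooth ones in a stabilizability estimate is a device
used, e.g., in \cite{glw,clw}. The uniqueness proof is the
Yudovich--Sedenko argument, applied to this model in \cite{cl06}.

The paper is organized as follows. Section~\ref{s:prelim} contains the
functional setting and well-posedness, whose proof is in the Appendix.
The main results are stated in Section~\ref{s:results}.
Section~\ref{s:main} compares a trajectory with its truncations, and
Section~\ref{s:smooth} deduces asymptotic regularity.
Section~\ref{s:stab} gives the stabilizability estimate for two
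trajectories, which is applied in Section~\ref{s:proofs}.
Section~\ref{s:first} treats two equations of first order in time.

\section{Preliminaries}\label{s:prelim}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product
of $L_2(\Omega)$. Constants $C,c$ may depend on $\Omega,k,\sigma,f,p_0$,
and $C_R$ also depends on $R$. {\em No constant depends on
$\ga\in[0,1]$.}

\subsection{Basic assumption}
\begin{assumption}\label{h0}
\begin{itemize}
\item $\Omega$ is a bounded domain with $C^\infty$ boundary, or a Lipschitz
polygon. In the hinged case the polygon is convex.
\item $f\in C^1(\R)$ is non-decreasing and $f(0)=0$.
\item $k>0$, $\sigma\in\R$ and $p_0\in L_2(\Omega)$.
\end{itemize}
\end{assumption}
Thus $F(s)=\int_0^sf$ satisfies $0\le F(s)\le sf(s)$. The usual example is
$f(s)=\varrho|s|^{l-1}s$ with $\varrho\ge0$ and $l\ge1$.

\subsection{Abstract formulation}
Let $V=H_0^2(\Omega)$ in the clamped case and
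$V=H^2(\Omega)\cap H_0^1(\Omega)$ in the hinged case. On $V$ the norm
$\|\Delta u\|$ is equivalent to the $H^2$ norm. Let $H=L_2(\Omega)$ if
$\ga=0$ and $H=H_0^1(\Omega)$ if $\ga>0$, with inner product
$(u,v)_\ga=(u,v)+\ga(\g u,\g v)$ and norm $\|\cdot\|_\ga$. The phase space
is
\[
Y=V\times H,\qquad \|(u,v)\|_Y^2=\|\Delta u\|^2+\|v\|_\ga^2 .
\]
Let $A$ be the self-adjoint operator in $H$ defined by the form
$(\Delta u,\Delta v)$ on $V$. It has compact inverse, and $A\ge c>0$.
For $n\ge0$ let $P_n$ be its spectral projector onto $[0,16^n]$, and put
$P_{-1}=0$ and $D_j=P_j-P_{j-1}$. These projectors have finite rank, are
orthogonal in both $H$ and $V$, and act on $Y$ componentwise. We have
\begin{equation}\label{dyadic}
c\,4^j\|D_ju\|_\ga\le\|\Delta D_ju\|\le4^j\|D_ju\|_\ga,\qquad j\ge0 .
\end{equation}

\begin{lemma}\label{l:ineq}
There is $\kappa\in(0,1]$ such that
\begin{align}
\|\g u\|^2&\le\|u\|\,\|\Delta u\|, && u\in V,\label{interp}\\
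\|\g u\|_{L_q}&\le C\sqrt q\,\|\g u\|^{2/q}\|\Delta u\|^{1-2/q},
 && u\in V,\ 2\le q<\infty,\label{gn}\\
\|u\|_{H^{2+\kappa}}&\le C\|Au\|_\ga, && u\in\cD(A),\label{shift}\\
\|\g u\|_{L_\infty}&\le C\sqrt{n+1}\,\|\Delta u\|, && u\in P_nV.\label{bern}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives \eqref{interp}. Inequality \eqref{gn} is the
Gagliardo--Nirenberg inequality with Trudinger's constant \cite{ozawa},
applied to an extension of $\g u$ to $\R^2$.
Under Assumption~\ref{h0} there is $\kappa>0$ such that the variational
solution $u\in V$ of $\Delta^2u=h$ satisfies
$\|u\|_{H^{2+\kappa}}\le C\|h\|_{H^{-1}}$; see \cite{br,grisvard} for
polygons. The functional $h=(Au,\cdot)_\ga$ has $H^{-1}$ norm at most
$C\|Au\|_\ga$, whence \eqref{shift}.
For $u\in P_nV$ we get $\|u\|_{H^{2+\kappa}}\le C4^n\|\Delta u\|$. Now
\eqref{bern} follows from the Brezis--Gallou\"et--Wainger inequality
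\cite{bw},
\[
\|v\|_{L_\infty}\le C\|v\|_{H^1}
\ln^{1/2}\big(e+\|v\|_{H^{1+\kappa}}/\|v\|_{H^1}\big).\qedhere
\]
\end{proof}

Following \cite{cl06,cl11}, we put the worst part of the Boussinesq term
into the potential energy. Set
\[
\Pi(w)=\int_\Omega\Big(\tfrac14|\g w|^4+\sigma w|\g w|^2+F(w)-p_0w\Big)dx,
\qquad G(w)=\sigma|\g w|^2 ,
\]
and $\cN(w)=\Pi'(w)-G(w)$, that is,
\[
\langle\cN(w),\psi\rangle=\int_\Omega
\Big[\big(|\g w|^2+2\sigma w\big)\g w\cdot\g\psi+(f(w)-p_0)\psi\Big]dx .
\]
For $\|\Delta w\|,\|\Delta v\|\le R$ and $\psi\in V$, \eqref{gn} and the
embedding $V\subset L_\infty$ give
\begin{equation}\label{weakN}
|\langle\cN(w),\psi\rangle|\le C_R\|\g\psi\|,\qquad
|\Pi(w)-\Pi(v)|\le C_R\|\g(w-v)\| .
\end{equation}
In the triple $V\subset H\subset V'$, problem \eqref{pde}--\eqref{bc}
becomes
\begin{equation}\label{abs}
w_{tt}+kw_t+Aw+\Pi'(w)=G(w).
\end{equation}
The energy is $\cE(y)=\frac12\|y\|_Y^2+\Pi(w)$, where $y=(w,w_t)$.

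\subsection{Well-posedness}
\begin{definition}
A {\em weak solution} on $[0,T]$ is a function $w\in L_\infty(0,T;V)$ with
$w_t\in L_\infty(0,T;H)$ which satisfies \eqref{abs} in $V'$. We always
take the representative of $y=(w,w_t)$ which is weakly continuous in $Y$.
A {\em full trajectory} is a weak solution defined for all $t\in\R$.
\end{definition}

\begin{theorem}\label{t:wp}
Under Assumption~\ref{h0}, every $y_0\in Y$ is the initial value of a
unique weak solution $y(t)=S_ty_0$ on $[0,\infty)$. It belongs to
$C([0,\infty);Y)$, each map $S_t$ is continuous on $Y$, and
\begin{equation}\label{energy}
\cE(y(t))+k\int_s^t\|w_t\|_\ga^2\,d\tau=\cE(y(s))+\int_s^t(G(w),w_t)\,d\tau,
\qquad s\le t .
\end{equation}
\end{theorem}
For smooth domains this is known \cite{cl06,cl11,mem}. The proof in the
Appendix also covers polygons.

\subsection{Energy functionals and dissipativity}
Put $J(u)=\frac k2(u_t,u)_\ga+\frac{k^2}4\|u\|_\ga^2$. If
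$(u,u_t)\in L_\infty(0,T;Y)$ and $u_{tt}+ku_t+Au=h\in L_\infty(0,T;V')$,
then
\begin{equation}\label{virial}
\frac d{dt}J(u)=\frac k2\Big(\|u_t\|_\ga^2-\|\Delta u\|^2+\langle h,u\rangle\Big).
\end{equation}
This follows by testing the equation with $P_nu$ and letting $n\to\infty$.

\begin{lemma}\label{l:abs}
If $|\sigma|<k$, there is $R_0$ with the following property. For each $R$
there is $t_R$ such that $\|S_ty_0\|_Y\le R_0$ whenever $\|y_0\|_Y\le R$
and $t\ge t_R$.
\end{lemma}

\begin{proof}
Let $\Psi=\cE+J(w)$ and $E=\|y\|_Y^2+\|\g w\|_{L_4}^4+\int F(w)$. We have
\[
\int_\Omega|w||\g w|^2+|(p_0,w)|\le C\big(1+\|\g w\|_{L_4}^3\big),\qquad
\tfrac14\|w_t\|_\ga^2+J(w)=\tfrac14\|w_t+kw\|_\ga^2 .
\]
Hence $cE-C\le\Psi\le CE+C$. By \eqref{energy}, \eqref{virial} and the
bound
$|(G(w),w_t)|\le\frac{|\sigma|}2(\|w_t\|_\ga^2+\|\g w\|_{L_4}^4)$,
\[
\Psi'\le-\frac{k-|\sigma|}2\big(\|w_t\|_\ga^2+\|\g w\|_{L_4}^4\big)
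-\frac k2\Big(\|\Delta w\|^2+\int_\Omega F(w)\Big)
+C\big(1+\|\g w\|_{L_4}^3\big).
\]
So $\Psi'+c\Psi\le C$, and the claim follows.
\end{proof}

\section{The statement of main results}\label{s:results}
A {\em global attractor} is a compact set $\mfA\subset Y$ with
$S_t\mfA=\mfA$ for all $t\ge0$ which attracts each bounded set uniformly.
It consists of the points of all bounded full trajectories. A continuous
semi-flow has a global attractor as soon as some compact set attracts all
bounded sets; see \cite{temam}. The {\em fractal dimension} $\dim_f\mfA$ is
the upper limit of $\ln N_\eps/\ln(1/\eps)$ as $\eps\to0$, where $N_\eps$
is the least number of sets of diameter at most $\eps$ that cover $\mfA$.

\begin{assumption}\label{h1}
Assumption~\ref{h0} holds and $|\sigma|<k$.
\end{assumption}

\begin{theorem}\label{t:1}
Under Assumption~\ref{h1}, for each $\ga\in[0,1]$ there is a compact set
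$\cK_\ga\subset Y$ such that
\[
\dist_Y(S_ty_0,\cK_\ga)\le C_Re^{-\omega t},\qquad \|y_0\|_Y\le R,\quad t\ge t_R,
\]
where $\omega>0$ does not depend on $R$ or $\ga$. In particular,
$(Y,S_t)$ has a global attractor $\mfA_\ga$.
\end{theorem}

For $\ga=0$ the existence of the attractor goes back to \cite{cl11}; the
new point in Theorem~\ref{t:1} is the exponential rate. Our principal
result is the next one.

\begin{theorem}\label{t:2}
Under Assumption~\ref{h1} there are constants $d$ and $R_*$, independent
of $\ga\in[0,1]$, with the following properties.
\begin{itemize}
\item[{\bf 1.}] $\dim_f\mfA_\ga\le d$.
\item[{\bf 2.}] Every full trajectory in $\mfA_\ga$ satisfies
\begin{equation}\label{reg}
\sup_{t\in\R}\big(\|Aw\|_\ga+\|\Delta w_t\|\big)
+\|w_{tt}\|_{L_\infty(\R;H)}\le R_* .
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:0}
Let Assumption~\ref{h1} hold, let $\ga=0$, and let $\partial\Omega$ be
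smooth. Then $\mfA_0$ is a finite dimensional, bounded subset of
$H^4(\Omega)\times H^2(\Omega)$. Whenever the semi-flow of strong solutions
on $\cD(A)\times V$ has a global attractor, that attractor equals $\mfA_0$.
\end{corollary}

Indeed, $\cD(A)\subset H^4(\Omega)$ in this case, and each of the two
attractors is a bounded invariant set in the phase space of the other.

\begin{theorem}\label{t:3}
Under Assumption~\ref{h1}, for every $\ga_0\in[0,1]$,
\[
\lim_{\ga\to\ga_0}\ \sup_{y\in\mfA_\ga}
\dist_{V\times H_0^1(\Omega)}(y,\mfA_{\ga_0})=0 .
\]
\end{theorem}

\begin{remark}
{\bf 1.} The condition $|\sigma|<k$ is used only in Lemma~\ref{l:abs}. For
fixed $\ga$, Theorems~\ref{t:1} and \ref{t:2} hold for all $k>0$ and
$\sigma\in\R$ for which a bounded absorbing set exists. Thus the attractor
is smooth and finite dimensional {\em whenever it exists}.

{\bf 2.} We do not decide whether an absorbing set exists for
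$|\sigma|\ge k$. Nonlinear damping and free boundary conditions are not
treated.
\end{remark}

\section{Main inequality}\label{s:main}
In this section only Assumption~\ref{h0} is needed. Let $y=(w,w_t)$ be a
weak solution with $\|y(t)\|_Y\le R$ on an interval $I$. For $j,n\ge0$
define the following functions of time:
\begin{equation}\label{notation}
e_j=\|D_jy\|_Y,\quad \Theta_n=\sum_{j>n}e_j^2,\quad
c_n=\sum_{j\ge0}2^{-|j-n|/3}e_j,\quad b_n=\|\g P_nw\|_{L_\infty}.
\end{equation}
Young's inequality for convolutions and \eqref{bern} give
\begin{equation}\label{crude}
\sum_{n\ge0}c_n^2\le CR^2,\qquad 1+b_n^2\le C_R(n+1).
\end{equation}

\begin{proposition}\label{p:main}
For all $n\ge0$ and $s\le t$ in $I$,
\begin{equation}\label{main}
\Theta_n(t)\le e^{-k(t-s)}\Theta_n(s)
+C_R\int_s^te^{-k(t-\tau)}(1+b_n^2)\,c_n^2\,d\tau+C_R2^{-n/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $v=P_nw$ and $z=w-v$, so that $\Theta_n=\|(z,z_t)\|_Y^2$. Below,
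$O(\cdot)$ denotes a bound with a constant $C_R$.

\smallskip\noindent
{\bf Step 1 (The flux).} By \eqref{dyadic}--\eqref{gn},
\[
\|\g D_jw\|\le C2^{-j}e_j,\qquad \|\g D_jw\|_{L_6}\le C2^{-j/3}e_j,\qquad
\|\g D_jw_t\|\le2^je_j .
\]
Summing over $j>n$ in the first two bounds and over $j\le n$ in the third,
we get
\begin{equation}\label{local}
\|\g z\|\le C2^{-n}c_n,\qquad \|\g z\|_{L_6}\le C2^{-n/3}c_n,\qquad
\|\g v_t\|\le2^nc_n .
\end{equation}
From \eqref{dyadic}, \eqref{gn} and
$\|z\|_{L_4}^2\le C\|z\|\|\g z\|$ we also have
\begin{equation}\label{lower}
\|z\|_\ga=O(4^{-n}),\qquad \|\g z\|_{L_4}=O(2^{-n/2}),\qquad
\|z\|_{L_4}=O(2^{-3n/2}).
\end{equation}

\begin{lemma}\label{l:flux}
Let $\cF_n=\langle\Pi'(w)-\Pi'(v),v_t\rangle$. Then
\begin{equation}\label{lowid}
\frac d{dt}\cE(P_ny)+k\|v_t\|_\ga^2=-\cF_n+(G(w),v_t)
\end{equation}
and
\begin{equation}\label{flux}
|\cF_n|\le C_R\big[(1+b_n^2)\,c_n^2+2^{-n/2}\big].
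\end{equation}
\end{lemma}

\begin{proof}
The function $v$ takes values in a finite dimensional subspace of $V$, and
$v_{tt}$ is bounded. Testing \eqref{abs} with $v_t$ gives \eqref{lowid}.

Since
$\big||\g w|^2\g w-|\g v|^2\g v\big|\le C(|\g v|^2|\g z|+|\g z|^3)$,
the quartic part of $\Pi$ contributes to $\cF_n$ at most
\[
C\big(b_n^2\|\g z\|+\|\g z\|_{L_6}^3\big)\|\g v_t\|\le C(b_n^2+c_n^2)\,c_n^2 ,
\]
by \eqref{local}. The rest of $\cF_n$ equals
\[
2\sigma(w\g z+z\g v,\g v_t)+(G(w)-G(v),v_t)+(f(w)-f(v),v_t).
\]
The first term is bounded by
$C_R(\|\g z\|+\|z\|_{L_4})\|\g v_t\|=O(c_n^2+2^{-n/2})$. The other two are
bounded by $C_R(\|\g z\|_{L_4}+\|z\|)=O(2^{-n/2})$. As $c_n\le CR$, we
obtain \eqref{flux}.
\end{proof}

This lemma does not use \eqref{energy}. In the Appendix it serves to
prove that identity.

\smallskip\noindent
{\bf Step 2 (Energy identity for the difference).}
Subtracting \eqref{lowid} from \eqref{energy}, we find
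\begin{equation}\label{tailid}
\frac d{dt}\Big[\frac12\Theta_n+\Pi(w)-\Pi(v)\Big]+k\|z_t\|_\ga^2
=\cF_n+(G(w),z_t).
\end{equation}
This is the splitting described in the Introduction: the work of $\Pi'$ on
$z$ has become a total derivative and the remainder $\cF_n$. We split the
last term in the same way:
\[
(G(w),z_t)=\frac d{dt}(G(v),z)+(G(w)-G(v),z_t)-2\sigma(\g v\cdot\g v_t,z).
\]
The second term on the right is at most $C_R\|\g z\|_{L_4}$, and the third
is at most $C\|\g v\|_{L_4}\|\g v_t\|\|z\|_{L_4}$. By \eqref{local} and
\eqref{lower}, both are $O(2^{-n/2})$.

\smallskip\noindent
{\bf Step 3 (Reconstruction of the energy).}
By \eqref{virial}, \eqref{weakN} and \eqref{local},
\[
\frac d{dt}J(z)=\frac k2\big(\|z_t\|_\ga^2-\|\Delta z\|^2\big)+O(2^{-n}).
\]
Put $\Lambda_n=\frac12\Theta_n+\Pi(w)-\Pi(v)-(G(v),z)+J(z)$. Then
$\Lambda_n=\frac12\Theta_n+O(2^{-n})$, by \eqref{weakN}, \eqref{local} and
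\eqref{lower}. Adding the last display to \eqref{tailid} gives
$\Lambda_n'+\frac k2\Theta_n=\cF_n+O(2^{-n/2})$, and so
\[
\Lambda_n'+k\Lambda_n\le C_R\big[(1+b_n^2)\,c_n^2+2^{-n/2}\big].
\]
Integration yields \eqref{main}.
\end{proof}

\section{Asymptotic smoothness and proof of Theorem~\ref{t:1}}\label{s:smooth}
For a single $n$, inequality \eqref{main} gives no smallness. The next
lemma adds up all these inequalities, with weights adapted to the
available bound on $b_n$. We keep the notation of Section~\ref{s:main}.

\begin{lemma}\label{l:weights}
There is $\eps=\eps(R)>0$ with the following property. Let $m\ge0$ and
$[s,t]\subset I$. Suppose that $1+b_n(\tau)^2\le\beta_n$ for all $n<m$ and
$\tau\in[s,t]$. Then
\begin{equation}\label{weights}
\Theta_m(t)\le R^2e^{-k(t-s)/2}
+C_R\exp\Big(-\frac\eps2\sum_{n<m}\frac1{\beta_n}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\eps\le2^{1/4}-1$. Define $W_0=1$,
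$W_{n+1}=(1+\eps/\beta_n)W_n$ for $n<m$, and $W_j=W_m$ for $j\ge m$. With
$\mu_n=W_{n+1}-W_n=\eps W_n/\beta_n$ for $n<m$, we have
\[
X:=\sum_{j\ge0}W_je_j^2=\|y\|_Y^2+\sum_{n<m}\mu_n\Theta_n .
\]
Since $\beta_n\ge1$, we have $W_n\le2^{|n-j|/4}W_j$ for all $n,j$.
Therefore
\[
W_n^{1/2}c_n\le\sum_{j\ge0}2^{-5|n-j|/24}\,W_j^{1/2}e_j ,
\]
and Young's inequality gives $\sum_nW_nc_n^2\le C_0X$ with an absolute
constant $C_0$. It follows that on $[s,t]$
\[
\sum_{n<m}\mu_n(1+b_n^2)\,c_n^2\le C_0\eps X,\qquad
\sum_{n<m}\mu_n2^{-n/2}\le\sum_{n\ge0}2^{-n/4}.
\]
Multiply \eqref{main} by $\mu_n$ and sum over $n<m$. For $t'\in[s,t]$ we
obtain
\[
X(t')\le e^{-k(t'-s)}X(s)+C_RC_0\eps\int_s^{t'}e^{-k(t'-\tau)}X(\tau)\,d\tau+C_R' ,
\]
with constants independent of $m$, $\eps$ and the numbers $\beta_n$. Fix
$\eps$ so that $C_RC_0\eps\le k/2$. The function $X$ is bounded by
$W_mR^2$, so Gronwall's lemma applies and gives
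\[
W_m\Theta_m(t)\le X(t)\le e^{-k(t-s)/2}W_mR^2+2C_R' .
\]
Divide by $W_m$ and use $\ln(1+x)\ge x/2$ for $0\le x\le1$.
\end{proof}

\begin{proposition}\label{p:tail}
Let Assumption~\ref{h0} hold and let $\|y(t)\|_Y\le R$ for all $t\ge0$.
Then there is $\delta=\delta(R)>0$ such that
\begin{equation}\label{tail}
\|(I-P_m)y(t)\|_Y^2\le C_R\big(e^{-\delta m}+e^{-\delta t}\big),
\qquad m\ge0,\ t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
In this proof all constants may depend on $R$. Split $P_nw$ at the indices
$1,2,4,8,\dots$ and apply \eqref{bern} to each piece. This gives
\begin{equation}\label{blocks}
b_n\le C+C\sum_{i\ge0,\ 2^i<n}2^{i/2}\,\Theta_{2^i}^{1/2}.
\end{equation}
Fix $t\ge1$. We apply Lemma~\ref{l:weights} three times.

{\em First application.} By \eqref{crude} we may take $\beta_n=C(n+1)$ and
$s=0$. Then, for some $\alpha\in(0,1)$,
\[
\Theta_m(\tau)\le C\big[(m+1)^{-\alpha}+e^{-k\tau/2}\big],\qquad m\ge0,\ \tau\ge0 .
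\]
For $m\le t$ and $\tau\ge t/3$ this is at most $C(m+1)^{-\alpha}$. By
\eqref{blocks},
\[
1+b_n(\tau)^2\le C(n+1)^{1-\alpha},\qquad n\le t,\ \tau\ge t/3 .
\]

{\em Second application.} Take $\beta_n=C(n+1)^{1-\alpha}$ and $s=t/3$.
Since $\sum_{n<m}(n+1)^{\alpha-1}\ge m^\alpha$, for $m\le t$ and
$\tau\ge2t/3$ we get
\[
\Theta_m(\tau)\le R^2e^{-kt/6}+Ce^{-cm^\alpha}\le Ce^{-c'm^\alpha}.
\]
By \eqref{blocks}, $1+b_n(\tau)^2\le C$ for $n\le t$ and $\tau\ge2t/3$.

{\em Third application.} Take $\beta_n=C$ and $s=2t/3$. For $m\le t$ we get
\[
\Theta_m(t)\le R^2e^{-kt/6}+Ce^{-cm}.
\]
For $m>t$ use $\Theta_m(t)\le\Theta_{\lfloor t\rfloor}(t)$. This proves
\eqref{tail} for $t\ge1$, and for $t<1$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Let $R_0$ be as in Lemma~\ref{l:abs}, and take $\delta$ and $C_{R_0}$ from
\eqref{tail} with $R=R_0$. The set
\[
\cK_\ga=\big\{y:\ \|y\|_Y\le R_0,\ \
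\|(I-P_j)y\|_Y^2\le2C_{R_0}e^{-\delta j}\ \text{ for all }j\ge0\big\}
\]
is compact. Let $\|y_0\|_Y\le R$, $t\ge t_R$ and $m=\lfloor t-t_R\rfloor$.
Apply \eqref{tail} to the solution that starts from $S_{t_R}y_0$. It shows
that $P_mS_ty_0\in\cK_\ga$ and that
$\|(I-P_m)S_ty_0\|_Y^2\le2C_{R_0}e^{-\delta m}$. The theorem follows with
$\omega=\delta/2$.
\end{proof}

\begin{corollary}\label{c:w2r}
Let Assumption~\ref{h0} hold. For each $R$ there are $r>2$ and $\delta>0$
such that every full trajectory with $\sup_t\|y(t)\|_Y\le R$ satisfies,
for all $t\in\R$ and $n\ge0$,
\begin{gather}
\|w\|_{W^{2,r}}+\|P_nw\|_{W^{2,r}}
+e^{\delta n/4}\|w-P_nw\|_{W^{2,r}}\le C_R,\label{w2r}\\
\|P_nw_t\|_{W^{2,r}}\le C_R16^n.\label{w2rt}
\end{gather}
\end{corollary}

\begin{proof}
Apply \eqref{tail} with the initial time tending to $-\infty$. This gives
$e_j\le C_Re^{-\delta j/2}$. By \eqref{shift} and interpolation,
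\[
\|D_jw\|_{H^{2+\theta\kappa}}\le C4^{\theta j}e_j\le C_Re^{-\delta j/4}
\]
for small $\theta>0$. Moreover $H^{2+\theta\kappa}\subset W^{2,r}$ for some
$r>2$. Summation over $j$ gives \eqref{w2r}, and \eqref{w2rt} follows from
\eqref{shift}.
\end{proof}

\section{Stabilizability estimate}\label{s:stab}
We can now compare two different trajectories.

\begin{proposition}[Stabilizability estimate]\label{p:stab}
Let Assumption~\ref{h0} hold. Let $y=(w,w_t)$ and
$\tilde y=(\tilde w,\tilde w_t)$ be full trajectories bounded by $R$ in
$Y$. Put $z=w-\tilde w$ and $Z=(z,z_t)$. Then, for $s\le t$,
\begin{align}
\|Z(t)\|_Y&\le e^{C_R(t-s)}\|Z(s)\|_Y,\label{lip}\\
\|Z(t)\|_Y^2&\le C_Re^{-k(t-s)/3}\|Z(s)\|_Y^2
+C_R\max_{\tau\in[s,t]}\|z(\tau)\|^2.\label{stab}
\end{align}
\end{proposition}

\begin{proof}
Let $\varphi(\xi)=\frac14|\xi|^4$, and define the symmetric matrix
\[
a[w,\tilde w]=\int_0^1\varphi''\big(\lambda\g w+(1-\lambda)\g\tilde w\big)\,d\lambda
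+\sigma(w+\tilde w)I .
\]
With $a=a[w,\tilde w]$, the difference satisfies
\begin{gather*}
(1-\ga\Delta)(z_{tt}+kz_t)+\Delta^2z=h:=\dv(a\g z)+\ell,\\
\ell=\sigma\dv\big(z\g(w+\tilde w)\big)-f(w)+f(\tilde w).
\end{gather*}
Since $W_0^{1,4}\subset L_\infty$, for every $\eta>0$ we have
\begin{equation}\label{ell}
\|\ell\|\le C_R\|\g z\|_{L_4}\le\eta\|\Delta z\|+C_{R,\eta}\|z\| .
\end{equation}
Let $r>2$ be as in Corollary~\ref{c:w2r}. For any matrix field $b$,
\begin{equation}\label{mult}
\|\dv(b\g z)\|\le C\|b\|_{L_\infty}\|\Delta z\|
+C\|\g b\|_{L_r}\|\g z\|_{L_{2r/(r-2)}}\le C_R\|b\|_{W^{1,r}}\|\Delta z\| .
\end{equation}
The space $W^{1,r}$ is an algebra, and the entries of $a[w,\tilde w]$ are
polynomials in $w,\tilde w$ and their gradients. Put
$a^n=a[P_nw,P_n\tilde w]$. Then \eqref{w2r} and \eqref{w2rt} give
\begin{equation}\label{an}
\|a\|_{W^{1,r}}+\|a^n\|_{W^{1,r}}+e^{\delta n/4}\|a-a^n\|_{W^{1,r}}\le C_R,
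\qquad \|a_t^n\|_{W^{1,r}}\le C_{R,n}.
\end{equation}
In particular $\|h\|\le C_R\|\Delta z\|$. As $h$ is bounded in $L_2$, the
linear energy identity
\begin{equation}\label{linid}
\frac12\frac d{dt}\|Z\|_Y^2+k\|z_t\|_\ga^2=(h,z_t)
\end{equation}
holds, and it implies \eqref{lip}.

Next we extract a total derivative from the principal part of $(h,z_t)$:
\begin{equation}\label{split}
(\dv(a^n\g z),z_t)=-\frac12\frac d{dt}(a^n\g z,\g z)+\frac12(a_t^n\g z,\g z).
\end{equation}
To justify this, note that $z\in C(\R;V)\cap C^1(\R;L_2)$ and
$a^n\in C^1(\R;W^{1,r})$. For symmetric $b$ and $z_1,z_2\in V$,
\[
(b\g z_1,\g z_1)-(b\g z_2,\g z_2)=-\big(\dv(b\g(z_1+z_2)),z_1-z_2\big),
\]
so \eqref{split} follows by taking difference quotients.

Put $L=\frac12\|Z\|_Y^2+\frac12(a^n\g z,\g z)+J(z)$. By \eqref{linid},
\eqref{split} and \eqref{virial},
\[
L'+\frac k2\|Z\|_Y^2=\big(\dv((a-a^n)\g z)+\ell,\,z_t\big)
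+\frac12(a_t^n\g z,\g z)+\frac k2(h,z).
\]
By \eqref{mult} and \eqref{an}, we can fix $n=n(R)$ so that
$\|\dv((a-a^n)\g z)\|\le\frac k8\|\Delta z\|$. The remaining terms are of
lower order. Using \eqref{ell}, \eqref{interp} and Young's inequality, we
obtain
\[
L'+\frac k4\|Z\|_Y^2\le C_R\|z\|^2,\qquad
\Big|L-\frac12\|Z\|_Y^2\Big|\le\frac14\|Z\|_Y^2+C_R\|z\|^2 .
\]
Hence $L'+\frac k3L\le C_R\|z\|^2$, and \eqref{stab} follows.
\end{proof}

\section{Proof of Theorem~\ref{t:2} and Theorem~\ref{t:3}}\label{s:proofs}
The arguments in this section follow the scheme of \cite{mem,bc}. All
attractors lie in the ball of radius $R_0$, so Proposition~\ref{p:stab}
applies with a constant $C_1=C_{R_0}$ independent of $\ga$.

\medskip\noindent
{\em 1. Finiteness of the fractal dimension.}
Fix $T$ with $C_1e^{-kT/3}\le1/8$. By the Arzel\`a--Ascoli theorem, the set
\[
\mathcal C=\Big\{z\in C([0,T];V)\cap C^1([0,T];L_2):\
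\max_{[0,T]}\big(\|\Delta z\|^2+\|z_t\|^2\big)\le e^{2C_1T}\Big\}
\]
is totally bounded in $C([0,T];L_2)$. Cover it by $N$ sets of diameter at
most $(8C_1)^{-1/2}$ in that space. The number $N$ does not depend on
$\ga$.

Let $B\subset\mfA_\ga$ have diameter at most $\rho$, and fix
$\tilde y\in B$. For $y\in B$, the corresponding solutions satisfy
$(w-\tilde w)/\rho\in\mathcal C$, by \eqref{lip}. The cover therefore
divides $B$ into $N$ parts. If $y_1,y_2$ lie in the same part, then
\eqref{stab} gives
\[
\|S_Ty_1-S_Ty_2\|_Y^2\le\rho^2/8+\rho^2/8 .
\]
Thus $S_TB$ is covered by $N$ subsets of $\mfA_\ga$ of diameter at most
$\rho/2$. Since $S_T\mfA_\ga=\mfA_\ga$, induction shows that $\mfA_\ga$ is
covered by $N^j$ sets of diameter at most $2^{1-j}R_0$, for every $j$.
Hence $\dim_f\mfA_\ga\le\log_2N$.

\medskip\noindent
{\em 2. Smoothness.}
Let $y$ be a full trajectory in $\mfA_\ga$. Apply \eqref{stab} with
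$\tilde y=y(\cdot+\tau)$ and let $s\to-\infty$. This gives
\[
\|y(t+\tau)-y(t)\|_Y^2\le C_1\sup_{t'\in\R}\|w(t'+\tau)-w(t')\|^2
\le C_1R_0^2\tau^2 .
\]
So $y$ is Lipschitz with values in $Y$. This bounds $\|\Delta w_t\|$ for
all $t$ and $\|w_{tt}\|_\ga$ for almost all $t$. By \eqref{w2r},
$\cN(w)$ is bounded in $L_2$. The equation then gives
\[
|(\Delta w(t),\Delta\psi)|\le C\|\psi\|_\ga,\qquad \psi\in V,
\]
for almost all $t$, and by continuity for all $t$. Hence $w(t)\in\cD(A)$
and $\|Aw(t)\|_\ga\le C$. Theorem~\ref{t:2} is proved. \qed

\begin{proof}[Proof of Theorem~\ref{t:3}]
Let $\ga_i\to\ga_0$, and let $y^i$ be full trajectories in $\mfA_{\ga_i}$.
It suffices to show that a subsequence of $y^i(0)$ converges in
$V\times H_0^1$ to a point of $\mfA_{\ga_0}$.

By \eqref{reg} and \eqref{shift}, the functions $w^i$, $w_t^i$ and
$w_{tt}^i$ are bounded in $H^{2+\kappa}$, $V$ and $L_2$ respectively,
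uniformly in $i$ and $t$. By the Arzel\`a--Ascoli theorem, a subsequence of
$y^i$ converges in $C([-T,T];V\times H_0^1)$ for every $T$. We can pass to
the limit in the weak form of \eqref{abs}. The limit is a bounded full
trajectory for $\ga=\ga_0$, so it lies in $\mfA_{\ga_0}$.
\end{proof}

\section{Two equations of first order in time}\label{s:first}
The proofs in Section~\ref{s:smooth} use only \eqref{main},
\eqref{crude} and \eqref{blocks}. They therefore apply to other equations
whose energy space just fails to embed in $L_\infty$. Consider
\begin{equation}\label{nls}
u_t+ku+i\big(\cA u+|u|^2u+h\big)=0,\qquad k>0,\quad h\in L_2,
\end{equation}
in one of two settings:
\begin{itemize}
\item[(a)] $\cA=-\Delta$ with the Dirichlet condition, on a smooth bounded
planar domain or a Lipschitz polygon $\Omega$;
\item[(b)] $\cA=1+|D|$ on the circle $\mathbb T$ (the half-wave equation).
\end{itemize}
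For (a) the existence of an attractor was studied in \cite{abounouh}, and
smoothness in the periodic case was proved in \cite{goubet} by dispersive
estimates. For the half-wave equation on the line an attractor is
constructed in \cite{alouini}. In case (b) the linear flow has no
dispersion, and we know of no earlier result on smoothness or dimension.

\begin{theorem}
In both settings, \eqref{nls} generates a continuous semi-flow on
$V=\cD(\cA^{1/2})$. It has a global attractor, which is bounded in
$\cD(\cA)$ and has finite fractal dimension in $V$.
\end{theorem}

\begin{proof}
Regard $L_2$ as a real Hilbert space and put $\|u\|_V=\|\cA^{1/2}u\|$. Let
$P_n$ be the spectral projector of $\cA$ onto $[0,4^n]$. In both settings
\begin{equation}\label{gn1}
\|u\|_{L_q}\le C\sqrt q\,\|u\|^{2/q}\|u\|_V^{1-2/q},\qquad
\|P_nu\|_{L_\infty}\le C\sqrt{n+1}\,\|P_nu\|_V .
\end{equation}
For (a) this follows as in Lemma~\ref{l:ineq}, and for (b) from the
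Hausdorff--Young and H\"older inequalities. Use the notation
\eqref{notation}, now with $e_j=\|D_ju\|_V$ and
$b_n=\|P_nu\|_{L_\infty}$. Then \eqref{crude} and \eqref{blocks} hold.

{\em Well-posedness and main inequality.} Let
$\cH(u)=\frac12\|u\|_V^2+\frac14\|u\|_{L_4}^4+(h,u)$. The Galerkin method
gives solutions in $L_\infty(0,T;V)$. By \eqref{gn1}, the difference $z$ of
two solutions satisfies
$\frac d{dt}\|z\|^2\le C_Rq\|z\|^{2-2/q}$ for $q\ge2$. Uniqueness follows
as in the Appendix.

Put $v=P_nu$. Since $v_t+kv=-iP_n\cH'(u)$, we have
$\langle\cH'(u),v_t+kv\rangle=0$, and therefore
\begin{equation}\label{low1}
\frac d{dt}\cH(v)+2k\cH(v)=-\frac k2\|v\|_{L_4}^4+k(h,v)-\cF_n ,
\end{equation}
where $\cF_n=(|u|^2u-|v|^2v,\,v_t+kv)$. As in \eqref{local},
\[
\big\||u|^2u-|v|^2v\big\|\le C2^{-n}(b_n^2+c_n^2)c_n,\qquad
\|v_t+kv\|\le2^nc_n+C_R .
\]
So $\cF_n$ satisfies \eqref{flux}. As in the Appendix, we may let
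$n\to\infty$ in \eqref{low1} along a subsequence and obtain
\[
\frac d{dt}\cH(u)+2k\cH(u)=-\frac k2\|u\|_{L_4}^4+k(h,u).
\]
The right hand side is weakly continuous on $V$ and bounded above. This
yields continuity of the semi-flow and an absorbing ball. Subtracting
\eqref{low1}, we see that
$\Lambda_n=\cH(u)-\cH(v)=\frac12\Theta_n+O(2^{-n})$ satisfies
$\Lambda_n'+2k\Lambda_n=\cF_n+O(2^{-n})$. Thus \eqref{main} holds, and with
it \eqref{tail} and the existence of the attractor.

{\em Stabilizability.} Let $X=H^{1+\theta}(\Omega)$ in case (a) and
$X=H^{1/2+\theta}(\mathbb T)$ in case (b), with $\theta>0$ small. As in
Corollary~\ref{c:w2r}, the attractor is bounded in $X$, and $P_nu\to u$ in
$X$ uniformly on it. The space $X$ is an algebra whose elements are
multipliers of $V$.

The difference of two trajectories $u,\tilde u$ on the attractor solves
$z_t+kz+i(\cA+a)z=0$. Here
$a=\int_0^1\varphi''(\lambda u+(1-\lambda)\tilde u)\,d\lambda$ is a
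symmetric matrix acting on $\mathbb C=\R^2$, and it is bounded in $X$. This
gives \eqref{lip} in $V$. Define $a^n$ in the same way from $P_nu$ and
$P_n\tilde u$, and put $L=\frac12\|z\|_V^2+\frac12(a^nz,z)$. Then
\[
L'+2kL=-\big(i(a-a^n)z,z\big)_V+\tfrac12(a_t^nz,z)-(a^nz,iaz).
\]
For large fixed $n$, the right hand side is at most
$\frac k2\|z\|_V^2+C\|z\|^2$. Since $\|z\|^2\le\|z\|_V\|z\|_{V'}$, we obtain
\eqref{stab} with $V$ in place of $Y$ and $V'$ in place of $L_2$.

We also have $\|z_t\|_{V'}\le C\|z\|_V$ and $\|u_t\|_{V'}\le C$. The two
arguments of Section~\ref{s:proofs} therefore apply with the same
replacements. They give finite dimension and a bound for $u_t$ in $V$. By
\eqref{nls}, $\cA u$ is then bounded in $L_2$.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{t:wp} (well-posedness)}
{\em Existence.} The Galerkin approximations in $P_nV$ satisfy
\eqref{energy}. Since
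$\cE\ge\frac12\|y\|_Y^2+\frac18\|\g w\|_{L_4}^4-C$, we get
$\cE'\le C(\cE+C)$, so they are bounded in $L_\infty(0,T;Y)$. A subsequence
converges weakly-$*$ in that space, and the displacements converge in
$C([0,T];W^{1,q})$ for every $q<\infty$. The limit is a weak solution.

\smallskip\noindent
{\em Uniqueness.} Let $w,\tilde w$ be weak solutions with the same data,
bounded by $R$ on $[0,T]$, and put $z=w-\tilde w$. For $q\ge4$, H\"older's
inequality and \eqref{gn} give
\[
\big\||\g w|^2\g z\big\|\le\|\g w\|_{L_{2q}}^2\|\g z\|_{L_{2q/(q-2)}}
\le C_R\,q\,\|\g z\|^{1-2/q},
\]
and the same bound holds with $\tilde w$ in place of $w$. The other terms
of $\cN$ are Lipschitz from $H_0^1$ to $H^{-1}$ on bounded subsets of $V$.
Hence
\[
|\langle\cN(w)-\cN(\tilde w),\psi\rangle|\le C_R\,q\,\|\g z\|^{1-2/q}\|\g\psi\| .
\]
Interpolating the inclusions $H\subset L_2$ and $V\subset H^2$ gives
$\|\g\psi\|\le C\|A^{1/4}\psi\|_\ga$. Test the equation for $z$ with
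$A^{-1/2}z_t$. Then
$M=\|A^{1/4}z\|_\ga^2+\|A^{-1/4}z_t\|_\ga^2$ satisfies
$M'\le C_R\,q\,M^{1-1/q}$, and so $M(t)\le(C_Rt)^q$. Letting $q\to\infty$,
we find $M=0$ on $[0,1/(2C_R)]$. Iteration gives $z=0$ on $[0,T]$.

\smallskip\noindent
{\em Energy identity.} By \eqref{flux} and \eqref{crude},
\[
\sum_{n\ge0}\frac1{n+1}\int_0^T|\cF_n|\,dt\le C_RT .
\]
The harmonic series diverges, so $\int_0^T|\cF_n|\,dt\to0$ along a
subsequence. Integrate \eqref{lowid} over $[s,t]$ and pass to the limit
along that subsequence. This gives \eqref{energy} for all $s\le t$. The
function $\Pi(w(t))$ is continuous, hence so is $\|y(t)\|_Y$. Together with
weak continuity, this gives $y\in C([0,T];Y)$.

\smallskip\noindent
{\em Continuous dependence.} Let $y^i(0)\to y(0)$ in $Y$. By
\eqref{energy} the solutions are uniformly bounded on $[0,T]$. By
compactness and uniqueness, $y^i(t)\rightharpoonup y(t)$ in $Y$ for each
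$t$, and $w^i\to w$ in $C([0,T];W^{1,4})$. Then \eqref{energy} shows that
\[
\frac12\|y^i(t)\|_Y^2+k\int_0^t\|w_t^i\|_\ga^2\,d\tau\ \longrightarrow\
\frac12\|y(t)\|_Y^2+k\int_0^t\|w_t\|_\ga^2\,d\tau .
\]
Both terms are weakly lower semi-continuous, so each converges separately.
Therefore $y^i(t)\to y(t)$ in $Y$. \qed

\end{document}
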